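\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\gate}{gate}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Labeled folded galleries and chimney retractions]{A short proof that labeled folded galleries encode preimages of chimney retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
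Mili\'cevi\'c, Schwer, and Thomas showed that labeled folded galleries parameterize preimages of chimney retractions in affine buildings, and hence certain double coset intersections in affine flag varieties. We give a short proof from textbook properties of buildings. The triangle inequality constructs the chimney retraction and determines it around every panel. Both sides of the bijection are then indexed by the same set of words, so no gallery has to be unfolded. The passage to double cosets comes from the connectedness of the building.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of Bruhat and Tits \cite{BT}, double cosets in a reductive group over a local field have been studied through the action of the group on its affine building. Retractions turn questions about such cosets into questions about paths in one Euclidean space, and they make sense even for buildings with no group attached. Mili\'cevi\'c, Schwer, and Thomas \cite{MST} established a general form of this dictionary, which applies to every retraction from a chimney. The purpose of this paper is to give a simpler proof of their theorem.

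\subsection{Chimney retractions and folded galleries}

An affine building $X$ can be flattened onto an apartment $\App$ from an alcove, or from a chamber at infinity. \emph{Chimneys}, which go back to Rousseau \cite{Rousseau}, include these two centers and the intermediate ones. The corresponding retractions were described for certain Bruhat--Tits buildings by G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR}, and for all affine buildings by Mili\'cevi\'c, Naqvi, Schwer, and Thomas \cite{MNST}. If $X$ has irreducible type $(W,S)$ and rank $n$, there is one such retraction $r_{J,y}\colon X\to\App$ for each $J\subseteq[n]=\{1,\dots,n\}$ and $y\in W$.

A retraction sends minimal galleries to \emph{positively folded} galleries, a notion due to Gaussent and Littelmann \cite{GL}. Parkinson, Ram, and C.~Schwer \cite{PRS} recorded the information lost in this process by writing \emph{labels} on the steps of the folded gallery. Their labels are coordinates on root groups, as are those of \cite{MNST}. In \cite{MST} the labels are taken from abstract sets, and no group is required.

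\subsection{Main results}

Let $\fa$ be the base alcove of $\App$, write $\x=x\fa$ for $x\in W$, and let $\vec x$ be a reduced word for $x$. Let $r\colon X\to\App$ be the retraction centered at $\fa$. The main theorem of \cite{MST} is the following.

\begin{thm}[{\cite[Thm.~1.1]{MST}}]\label{thm:main}
Suppose that $X$ is a thick, panel-regular building of irreducible affine type $(W,S)$ and rank $n$. For all $J\subseteq[n]$ and $x,y,z\in W$, the alcoves in
\[ r^{-1}(\x)\cap r_{J,y}^{-1}(\z) \]
correspond bijectively to the $(J,y)$-labeled folded galleries of type $\vec x$ from $\fa$ to $\z$.
\end{thm}

Our proof has two steps, and neither assumes local finiteness. First, we move the center of an ordinary retraction along a straight line into the chimney. A monotone sequence of integers shows that these retractions stabilize around each panel (Proposition~\ref{prop:limit}). Second, we let each label act on the alcoves of $X$ and on those of $\App$, so that $r_{J,y}$ intertwines the two actions. A word in the labels names an alcove when read in $X$, and a labeled folded gallery when read in $\App$. This is the bijection.

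Next suppose that $X$ comes from a group $G$ with an affine Tits system. Let $I$ and $K$ be the stabilizers of $\fa$ and of the origin. For a standard spherical parabolic subgroup $P=P_J$ with Levi decomposition $L_JU_J$, put $I_P=(I\cap L_J)U_J$ and $(I_P)^y=yI_Py^{-1}$. The axioms of a Tits system do not define $L_J$ or $U_J$, so Section~\ref{sec:groups} lists the standard properties which we take this setting to include. The \emph{shadows} $\Sh_{J,y}$ below are sets of endpoints of positively folded galleries; see Definition~\ref{def:shadow}.

\begin{thm}[{\cite[Thm.~1.2]{MST}}]\label{thm:I}
For $x,y,z\in W$, the points of $IxI\cap(I_P)^yzI$ in $G/I$ correspond bijectively to the $(J,y)$-labeled folded galleries of type $\vec x$ from $\fa$ to~$\z$. The intersection is nonempty exactly when $\z\in\Sh_{J,y}(\x)$.
\end{thm}

Write $W_0$ for the finite Weyl group. For $\lambda$ in the coroot lattice $R^\vee$, let $t^\lambda$ be the translation by $\lambda$ and let $x_\lambda$ be the shortest element of $t^\lambda W_0$.

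\begin{thm}[{\cite[Thm.~1.3]{MST}}]\label{thm:K}
Let $y\in W$ and $\lambda,\mu\in R^\vee$, with $\lambda$ dominant. The points of $Kt^\lambda K\cap(I_P)^yt^\mu K$ in $G/K$ correspond bijectively to the $(J,y)$-labeled folded galleries of type $\overrightarrow{wx_\lambda}$ from $\fa$ to an alcove containing $\mu$. Here $w$ runs over the elements of $W_0$ for which $wx_\lambda$ is shortest in $wx_\lambda W_0$. The intersection is nonempty exactly when $\mu\in\Sh_{J,y}(\lambda)$.
\end{thm}

The condition on $w$ is not stated in \cite{MST}. It is automatic for regular $\lambda$, but cannot be omitted in general; see Remark~\ref{rem:singular}.

\subsection{Discussion of related and further work}

The proof of Theorem~\ref{thm:main} in \cite{MST} imports two results. One places an alcove and a chimney in a common apartment, and the other compares chimney and alcove retractions on bounded sets \cite[Prop.~3.15, Cor.~3.23]{MNST}. A folding map is then constructed, equipped with labels, and inverted by an induction which proves existence and uniqueness of lifts for three kinds of step \cite[Sec.~4]{MST}. The algebraic statements use in addition the decomposition $G=\bigsqcup_zI_PzI$ and a lemma on fixed alcoves from \cite[Sec.~11.2]{GHKR}, an induction extending that lemma to sectors, and further results of \cite{MNST} on shadows and parahoric subgroups.

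We use none of these results. Proposition~\ref{prop:limit} takes the place of both geometric imports, and the identity \eqref{eq:intertwine} takes the place of folding and unfolding. The decomposition of $G$ becomes a consequence of Proposition~\ref{prop:orbits}.

Several ingredients are known. The step-by-step enumeration of galleries underlying Theorem~\ref{thm:main} appears for $J=\emptyset$ in work of Parkinson and Ram \cite[Prop.~A.3]{PR}. For $J=[n]$ and locally finite buildings, it appears in work of Abramenko, Parkinson, and Van Maldeghem \cite[Prop.~3.5]{APvM}. These are the closest precedents for Section~\ref{sec:labels}, and the device of giving negative crossings a fixed label is from \cite{PRS}. Retracting from an alcove deep in the chimney is an idea of \cite{GHKR}, used also by Haines \cite{Haines} to pave intersections in affine Grassmannians. Limits of gates are the basis of the compactification of Caprace and L\'ecureux \cite{CL}.

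Our monotonicity argument is the one that defines Busemann functions \cite[Ch.~II.8]{BH}, applied to the gallery distance from a panel. Vector-valued Busemann functions are related to retractions in \cite{HKM,PW}. Sykes \cite{Sykes} has recently taken the behavior at panels in Proposition~\ref{prop:limit} as part of the axioms for twisted buildings, whose affine examples are built from the retractions of \cite{MNST}. Finally, the proof of Proposition~\ref{prop:orbits} is the classical reduction of a Bruhat-type decomposition to rank one.

The affine hypothesis enters our proof of Theorem~\ref{thm:main} only through properties (D1) and (D2) of Section~\ref{sec:limit}. The same proof therefore applies in a panel-regular building of any type, with the chimney replaced by an infinite minimal gallery in $\App$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and lists the facts about buildings that we need. Section~\ref{sec:chimneys} treats chimney retractions, and Section~\ref{sec:labels} proves Theorem~\ref{thm:main}. In Section~\ref{sec:orbits} we deduce Theorems~\ref{thm:I} and~\ref{thm:K} from a common generalization to parahoric subgroups.

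\section{Affine Coxeter systems and buildings}\label{sec:prelim}

This section contains only standard material. The notation mostly follows \cite{MST}.

\subsection{Roots, alcoves, and half-apartments}

Write $S=\{s_0,\dots,s_n\}$ and $W=R^\vee\rtimes W_0$, where $W_0$ is the Weyl group of a root system $\Phi$ with simple roots $\alpha_1,\dots,\alpha_n$ and positive roots $\Phi^+$. For $J\subseteq[n]$, let $\Phi_J^+$ consist of the positive roots in the span of $\{\alpha_j\mid j\in J\}$.

We identify $\App$ with $R^\vee\otimes\mathbb R$, with origin $v_0$, and regard roots as linear functions on~$\App$. The \emph{walls} are the hyperplanes $\{\alpha=k\}$ with $\alpha\in\Phi^+$ and $k\in\Z$. Each bounds two \emph{half-apartments} $\{\alpha\le k\}$ and $\{\alpha\ge k\}$. The base alcove $\fa$ is defined by $0\le\alpha\le1$ for all $\alpha\in\Phi^+$. For a face $\tau$ of $\fa$, its stabilizer in $W$ is denoted by $W_\tau$.

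\subsection{Galleries, gates, and retractions}

For a simplex $\eta$ of $X$, let $\st(\eta)$ be the set of alcoves of $X$ containing $\eta$. Each alcove has one \emph{panel}, or face of codimension one, of each type $i\in\{0,\dots,n\}$. \emph{Panel-regularity} means that there are cardinals $N_i$ with $|\st(p)|=N_i+1$ for all panels $p$ of type $i$, and \emph{thickness} then means that all $N_i\ge2$.

A \emph{gallery of type $(i_1,\dots,i_l)$} is a sequence of alcoves $(c_0,\dots,c_l)$ in which $c_{j-1}$ and $c_j$ have the same panel $p_j$ of type $i_j$. The type is part of the data. The $j$th step is a \emph{fold at $p_j$} if $c_{j-1}=c_j$, and a \emph{crossing at $p_j$} otherwise. For each $x\in W$ we fix any reduced expression $x=s_{i_1}\cdots s_{i_l}$ and put $\vec x=(i_1,\dots,i_l)$.

Let $\delta$ be the Weyl distance between alcoves, so that $\delta(\x,\z)=x^{-1}z$ in $\App$. The length of $\delta(b,c)$ is the gallery metric $\dist(b,c)$. The following facts can be found in \cite[Chs.~3--5]{AB} and \cite[Chs.~2--3]{Ronan}.

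\begin{enumerate}
\item[(B1)] The distance between two alcoves of $\App$ is the number of walls separating them.
\item[(B2)] We have $\delta(b,c)=x$ if and only if there is a gallery of type $\vec x$ without folds from $b$ to $c$, and this gallery is then unique. If $\dist(b,c)=\dist(b,d)+\dist(d,c)$, then $\delta(b,c)=\delta(b,d)\delta(d,c)$.
\item[(B3)] For an alcove $d$ and a simplex $\eta$, a unique alcove $\gate_d(\eta)$ of $\st(\eta)$ is closest to $d$. If $\eta$ is a panel, all other alcoves of $\st(\eta)$ are exactly one step farther from~$d$.
\item[(B4)] For an alcove $d$ of $\App$, the retraction $r_d\colon X\to\App$ is the type-preserving simplicial map determined by $\delta(d,r_d(c))=\delta(d,c)$. On an apartment $\mathcal B$ containing $d$, it is the unique isomorphism $\mathcal B\to\App$ fixing $\mathcal B\cap\App$ pointwise.
\end{enumerate}

\section{Chimney retractions and positively folded galleries}\label{sec:chimneys}

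From now on, $J\subseteq[n]$ and $y\in W$ are fixed. Section~\ref{sec:defs} recalls definitions from \cite{MNST,MST}. Section~\ref{sec:limit} obtains the chimney retraction as a limit and describes it around a panel.

\subsection{Chimneys, orientations, and shadows}\label{sec:defs}

A chimney selects one side of every wall.

\begin{definition}
The \emph{$J$-chimney} $\xi_J$ consists of the side of $\{\alpha=k\}$ containing $\fa$, for all $\alpha\in\Phi_J^+$ and $k\in\Z$, together with the half-apartments $\{\beta\le k\}$, for all $\beta\in\Phi^+\setminus\Phi_J^+$ and $k\in\Z$. A \emph{$J$-sector} is a subset of $\App$ defined, for some integers $n_\beta$, by
\[ 0\le\alpha\le1\quad(\alpha\in\Phi_J^+),\qquad \beta\le n_\beta\quad(\beta\in\Phi^+\setminus\Phi_J^+). \]
Applying $y$ gives the \emph{$(J,y)$-chimney} $\xi_{J,y}$ and the \emph{$(J,y)$-sectors}.
\end{definition}

A panel $q$ of $\App$ lies in two alcoves of $\App$. We write $q^-$ for the one on the side of its wall selected by $\xi_{J,y}$, and $q^+$ for the other. A crossing from $q^-$ to $q^+$ is \emph{positive}, and a crossing from $q^+$ to $q^-$ is \emph{negative}. A gallery in $\App$ is \emph{positively folded} if, whenever it has a fold at a panel $q$, the repeated alcove is $q^+$.

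\begin{definition}\label{def:shadow}
Let $\sigma,\tau$ be faces of $\fa$ and let $x\in W$. Let $x_0$ be the shortest element of $W_\sigma xW_\tau$, so that $\vec x_0$ is the type of a minimal gallery from $\sigma$ to $x\tau$. The \emph{shadow} $\Sh_{J,y}(x\tau,\sigma)$ consists of the simplices $z\tau$ such that some positively folded gallery of type $\vec x_0$ runs from an alcove containing $\sigma$ to $\z$. We abbreviate $\Sh_{J,y}(\x)=\Sh_{J,y}(\x,\fa)$ and $\Sh_{J,y}(\lambda)=\Sh_{J,y}(t^\lambda v_0,v_0)$.
\end{definition}

\subsection{Chimney retractions as limits}\label{sec:limit}

Choose $\nu\in R^\vee$ with $\alpha_j(\nu)=0$ for $j\in J$ and $\alpha_j(\nu)<0$ for $j\in[n]\setminus J$. A suitable negative multiple of a sum of fundamental coweights will do. Put
\[ d_m=yt^{m\nu}\fa\quad(m\ge0),\qquad D=\sum_{\alpha\in\Phi^+}|\alpha(\nu)|. \]
On the interior of $t^{m\nu}\fa$, each $\alpha\in\Phi^+$ lies strictly between the integers $m\alpha(\nu)$ and $m\alpha(\nu)+1$. Together with (B1), this gives the following.
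\begin{enumerate}
\item[(D1)] Each half-apartment in $\xi_{J,y}$, and hence each $(J,y)$-sector, contains $d_m$ for all large $m$.
\item[(D2)] $\dist(d_m,d_{m'})=|m-m'|D$.
\end{enumerate}

\begin{prop}\label{prop:limit}
The maps $r_{d_m}$ are eventually constant on each alcove, and so converge to a type-preserving simplicial retraction $\rho\colon X\to\App$. If $p$ is a panel of $X$ and $q=\rho(p)$, then $\rho$ sends exactly one alcove of $\st(p)$ to $q^-$, and all the others to~$q^+$.
\end{prop}

\begin{proof}
Fix a panel $p$ and put $g_m=\gate_{d_m}(p)$. The definition of a gate and the triangle inequality give
\begin{equation}\label{eq:monotone}
\dist(d_{m+1},g_{m+1})\le\dist(d_{m+1},g_m)\le D+\dist(d_m,g_m).
\end{equation}
So the integers $\dist(d_m,g_m)-mD$ are nonincreasing. They are bounded below, since
\[ mD=\dist(d_m,d_0)\le\dist(d_m,g_m)+1+\dist(g_0,d_0). \]
Hence both inequalities in \eqref{eq:monotone} are equalities for all large $m$. By (B3), the first equality says that $g_{m+1}=g_m$, and the second then says that
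\[ \dist(d_{m+1},c)=\dist(d_{m+1},d_m)+\dist(d_m,c)\qquad\text{for all }c\in\st(p). \]
By (B2) and (B4), and since $\delta$ is multiplicative within $\App$, we obtain
\[ \delta(d_{m+1},c)=\delta(d_{m+1},d_m)\,\delta(d_m,r_{d_m}(c))=\delta(d_{m+1},r_{d_m}(c)). \]
Thus $r_{d_{m+1}}=r_{d_m}$ on $\st(p)$ for all large $m$, which proves the first assertion.

For large $m$, the map $\rho=r_{d_m}\colon\st(p)\to\{q^-,q^+\}$ preserves distances to $d_m$, and $q^-$ is closer to $d_m$ than $q^+$ by (D1). So it sends $g_m$ to $q^-$ and every other alcove to~$q^+$.
\end{proof}

We write $\gate_{J,y}(p)$ for the alcove of $\st(p)$ which is sent to $q^-$.

In \cite[Def.~3.7]{MST}, the alcove $r_{J,y}(c)$ is defined by choosing an apartment $\mathcal B$ containing $c$ and a $(J,y)$-sector, and applying the isomorphism $\mathcal B\to\App$ which fixes $\mathcal B\cap\App$. By (D1) and (B4), this isomorphism is the restriction of $r_{d_m}$ for all large $m$. Therefore
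\[ r_{J,y}=\rho. \]

\begin{remark}\label{rem:apartment}
That definition presupposes that $\mathcal B$ exists. We have no further use for this fact, but it also follows from Proposition~\ref{prop:limit}. Choose $m_0$ with $r_{d_m}(c)=\rho(c)$ for all $m\ge m_0$. Then $\rho$ preserves $\delta$ on $\{c\}\cup\{d_m\mid m\ge m_0\}$. Any set of alcoves which is $\delta$-isometric to a subset of $\App$ lies in an apartment $\mathcal B$ of the complete apartment system \cite[Thm.~5.73]{AB}. Being convex, $\mathcal B\cap\App$ is an intersection of half-apartments. Each of these contains every $d_m$ with $m\ge m_0$, so belongs to $\xi_{J,y}$ by (D1), and so contains the $(J,y)$-sector with $n_\beta=m_0\beta(\nu)+1$.
\end{remark}

\section{Retractions and labeled folded galleries}\label{sec:labels}

In this section $X$ is panel-regular. Section~\ref{sec:actions} defines labeled folded galleries and two actions of the labels, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

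\subsection{Labelings and their actions}\label{sec:actions}

Fix disjoint sets $\Lambda_0,\dots,\Lambda_n$ with $|\Lambda_i|=N_i$. For each panel $q$ of $\App$, of type $i$ say, fix any \emph{reserved label} $o_q\in\Lambda_i$.

\begin{definition}\label{def:LFG}
A \emph{$(J,y)$-labeled folded gallery} of type $\vec x$ is a positively folded gallery of type $\vec x$ whose steps are labeled as follows. At a panel $q$ of type $i$, a positive crossing carries an element of $\Lambda_i$, a fold carries an element of $\Lambda_i\setminus\{o_q\}$, and a negative crossing carries no label.
\end{definition}

\begin{remark}
In \cite[Def.~4.9]{MST}, the reserved label is the image of $q^-$ under a fixed bijection $\st(q)\setminus\{\gate_\fa(q)\}\to\Lambda_i$. This rule names no label when $q^-=\gate_\fa(q)$. Since our $o_q$ are arbitrary, Definition~\ref{def:LFG} covers every choice at those panels.
\end{remark}

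Nothing changes if we write $o_q$ on each negative crossing at $q$. Let $e$ be an alcove of $\App$ and let $q$ be its panel of type $i$. Each $u\in\Lambda_i$ now labels exactly one permitted step of type $i$ from $e$. We denote the alcove reached by $e*u$:
\[
\begin{array}{c|c|c|l}
e & u & e*u & \text{step}\\ \hline
q^- & \text{arbitrary} & q^+ & \text{positive crossing}\\
q^+ & u\ne o_q & q^+ & \text{fold}\\
q^+ & u=o_q & q^- & \text{negative crossing}
\end{array}
\]

The labels also act in the building. For each alcove $c$ of $X$ and each type $i$, let $p$ be the panel of $c$ of type $i$ and put $q=\rho(p)$. Choose a bijection
\[ \Lambda_i\to\st(p)\setminus\{c\},\qquad u\mapsto c\cdot u, \]
subject to one condition: if $c\ne\gate_{J,y}(p)$, then $c\cdot o_q=\gate_{J,y}(p)$.

\begin{lemma}
For every alcove $c$ of $X$ and every label $u$, we have
\begin{equation}\label{eq:intertwine}
\rho(c\cdot u)=\rho(c)*u.
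\end{equation}
\end{lemma}

\begin{proof}
With $p$ and $q$ as above, both sides lie in $\{q^-,q^+\}$. By Proposition~\ref{prop:limit}, each side equals $q^-$ exactly when $c\ne\gate_{J,y}(p)$ and $u=o_q$.
\end{proof}

\subsection{Preimages of chimney retractions}\label{sec:proof}

It costs nothing to allow an arbitrary first alcove, and this will be useful for shadows.

\begin{prop}\label{prop:bijection}
Let $b$ be an alcove of $X$ and let $x\in W$. There is a bijection from $\{c\mid\delta(b,c)=x\}$ to the set of $(J,y)$-labeled folded galleries of type $\vec x$ starting at $\rho(b)$, under which the gallery assigned to $c$ ends at $\rho(c)$.
\end{prop}

\begin{proof}
Let $\vec x=(i_1,\dots,i_l)$, and let words $\omega\in\Lambda_{i_1}\times\dots\times\Lambda_{i_l}$ act one letter at a time, from left to right. Read in $X$ starting at $b$, these words trace out each gallery of type $\vec x$ without folds exactly once. By (B2), the map $\omega\mapsto b\cdot\omega$ is therefore a bijection onto $\{c\mid\delta(b,c)=x\}$. Read in $\App$ starting at $\rho(b)$, the same words trace out each labeled folded gallery of type $\vec x$ exactly once. The gallery traced by $\omega$ ends at $\rho(b)*\omega$, which is $\rho(b\cdot\omega)$ by \eqref{eq:intertwine}.
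\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (B4), we have $r^{-1}(\x)=\{c\mid\delta(\fa,c)=x\}$. Take $b=\fa$ in Proposition~\ref{prop:bijection}, and restrict to the alcoves $c$ with $\rho(c)=\z$.
\end{proof}

\section{Shadows and orbits in affine flag varieties}\label{sec:orbits}

We now turn to groups. Section~\ref{sec:groups} describes the setting, Section~\ref{sec:fibers} identifies the fibers of $\rho$ with the orbits of $(I_P)^y$, and Section~\ref{sec:cosets} proves Theorems~\ref{thm:I} and~\ref{thm:K}.

\subsection{Affine Tits systems and spherical parabolic subgroups}\label{sec:groups}

Let $X$ be the building of an affine Tits system $(G,I,N,S)$; see \cite[Ch.~6]{AB}. Then $X$ is thick, and $G$ preserves types and $\delta$ and is transitive on alcoves, so $X$ is panel-regular. We have $\delta(\fa,g\fa)=x$ exactly when $g\in IxI$. For faces $\sigma,\tau$ of $\fa$, with stabilizers $K(\sigma),K(\tau)$ in~$G$, we have
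\begin{equation}\label{eq:cosets}
K(\sigma)xK(\tau)=IW_\sigma xW_\tau I.
\end{equation}
We identify the point $gK(\tau)$ of $G/K(\tau)$ with the simplex $g\tau$.

For $J=[n]$ we have $P_J=L_J=G$ and $U_J=1$. For $J\ne[n]$, the vector $\nu$ determines a point at infinity of $\App$, and we use the Levi decomposition only through (G1) and (G2) below. Property (G3) does not involve $J$.
\begin{enumerate}
\item[(G1)] The group $P_J=L_JU_J$ is the stabilizer of the point at infinity in the direction~$\nu$, and $L_J$ also fixes the point at infinity in the direction $-\nu$.
\item[(G2)] The group $U_J$ is generated by elements each of which fixes pointwise some half-apartment $\{\beta\le k\}$ with $\beta\in\Phi^+\setminus\Phi_J^+$.
\item[(G3)] If a panel $q$ lies in the wall of a half-apartment $h$ of $\App$, then the pointwise stabilizer of $h$ in $G$ is transitive on the alcoves of $\st(q)$ outside $h$.
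\end{enumerate}
For reductive groups over local fields these are standard \cite[\S\S6--7]{BT}. The Levi factor is the intersection of two opposite parabolic subgroups, the unipotent radical is generated by root groups, and the affine root groups give (G3). The same description applies to the loop groups through which affine Kac--Moody groups act.

\begin{remark}
Suppose, as in \cite[Sec.~5.2]{MST}, that the full building at infinity of $X$ comes from a spherical Tits system of $G$. Then (G3) needs no root groups. Indeed, $G$ is then transitive on the apartments at infinity, and so is strongly transitive on the complete apartment system of $X$. If $c\in\st(q)$ lies outside $h$, then $h\cup c$ is $\delta$-isometric to a subset of $\App$ by (B2) and (B3), so it lies in an apartment $\mathcal B$ as in Remark~\ref{rem:apartment}. Some element of $G$ carries $\mathcal B$ to $\App$ and fixes $h$ pointwise, and it sends $c$ to the alcove of $\App$ across $q$ from $h$.
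\end{remark}

\subsection{Fibers of chimney retractions are orbits}\label{sec:fibers}

Let $H$ be the group of those $g\in G$ which fix $d_m$ for all sufficiently large $m$, depending on $g$.

\begin{lemma}\label{lem:H}
We have $H=(I_P)^y$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $y=1$. If $J=[n]$, both groups equal~$I$. Otherwise the barycenters of the $d_m$ lie on a line with direction $\nu$. Each element of $H$ fixes a ray of this line in the direction $\nu$, so $H\subseteq P_J$ by (G1). Also $U_J\subseteq H$ by (G2) and (D1). Hence $H=(H\cap L_J)U_J$.

A point of $X$ is joined to a given point at infinity by only one ray \cite[Sec.~11.8]{AB}. By (G1), an element of $L_J$ which fixes one $d_m$ therefore fixes the whole line, and so fixes every $d_m$. As $d_0=\fa$, this gives $H\cap L_J=I\cap L_J$.
\end{proof}

\begin{prop}\label{prop:orbits}
For every simplex $\eta$ of $\App$, the set of simplices $\rho^{-1}(\eta)$ is the orbit $(I_P)^y\eta$.
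\end{prop}

\begin{proof}
For $g\in H$ and any alcove $c$, we have $\delta(d_m,gc)=\delta(d_m,c)$ for large $m$. So $\rho$ is constant on $H$-orbits. As $\rho$ is the identity on $\App$, it remains by Lemma~\ref{lem:H} to show that $H\App=X$.

Let $q$ be a panel of $\App$, and let $h\in\xi_{J,y}$ be the half-apartment bounded by its wall. The pointwise stabilizer of $h$ lies in $H$ by (D1), so $\st(q)\subseteq\{q^-\}\cup Hq^+$ by (G3). Translating by $H$, we see that the set of alcoves of $H\App$ is closed under adjacency. Any two alcoves of $X$ are joined by a gallery, so $H\App=X$.
\end{proof}

\subsection{Double cosets, labeled folded galleries, and shadows}\label{sec:cosets}

The following parahoric statement corresponds to \cite[Thm.~5.14]{MST}.

\begin{thm}\label{thm:parahoric}
Let $\sigma,\tau$ be faces of $\fa$ and let $x,z\in W$. Let $M$ be the set of $v\in W_\sigma xW_\tau$ which are shortest in $vW_\tau$. The points of
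\[ K(\sigma)xK(\tau)\cap(I_P)^yzK(\tau) \]
in $G/K(\tau)$ correspond bijectively to the $(J,y)$-labeled folded galleries of type $\vec v$, for $v\in M$, from $\fa$ to an alcove containing $z\tau$. The intersection is nonempty exactly when $z\tau\in\Sh_{J,y}(x\tau,\sigma)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:orbits}, the points in question are the simplices $\eta\in K(\sigma)x\tau$ with $\rho(\eta)=z\tau$. For any $\eta\in G\tau$, the values of $\delta(\fa,\cdot)$ on $\st(\eta)$ form a coset $vW_\tau$, whose shortest element is attained only at $\gate_\fa(\eta)$. By \eqref{eq:cosets}, the map $\eta\mapsto c=\gate_\fa(\eta)$ is thus a bijection from $K(\sigma)x\tau$ to $\{c\mid\delta(\fa,c)\in M\}$. Since $\rho$ preserves types, $\rho(\eta)=z\tau$ if and only if $\rho(c)$ contains $z\tau$. Theorem~\ref{thm:main} now gives the required bijection.

For the last assertion, we may assume that $x$ is shortest in $W_\sigma xW_\tau$. Since $\st(\sigma)=K(\sigma)\fa$, the orbit $K(\sigma)\x$ consists of the alcoves $c$ with $\delta(b,c)=x$ for some $b\in\st(\sigma)$. As $b$ varies, $\rho(b)$ runs through the alcoves of $\App$ containing $\sigma$. By thickness, every positively folded gallery of type $\vec x$ has a labeling. So by Proposition~\ref{prop:bijection}, $\rho(K(\sigma)\x)$ is the set of final alcoves of all such galleries whose first alcove contains $\sigma$. Passing to faces gives $\rho(K(\sigma)x\tau)=\Sh_{J,y}(x\tau,\sigma)$.
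\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Take $\sigma=\tau=\fa$ in Theorem~\ref{thm:parahoric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Take $\sigma=\tau=v_0$, $x=t^\lambda$, and $z=t^\mu$ in Theorem~\ref{thm:parahoric}. It suffices to check that $M\subseteq W_0x_\lambda$. Let $x_0$ be the shortest element of $W_0t^\lambda W_0$. As $x_0$ is shortest in $W_0x_0$, the alcove $x_0\fa$ lies in the dominant chamber. Its vertex $x_0v_0\in W_0\lambda$ is therefore $\lambda$, and so $x_0=x_\lambda$. Every element of the double coset can be written as $wx_0w'$ with $w,w'\in W_0$ and with lengths adding \cite[Sec.~2.3.2]{AB}. For an element of $M$, this forces $w'=1$.
\end{proof}

\begin{remark}\label{rem:singular}
In the last proof $|M|=|W_0\lambda|$, so every $w\in W_0$ occurs when $\lambda$ is regular. For $\lambda=\mu=0$, however, the intersection is a single point of $G/K$, while every $w\in W_0$ would contribute at least one gallery. The unions in \cite[Thms.~1.3 and~5.14]{MST} must therefore be restricted to shortest coset representatives, as is the union in \cite[Thm.~A]{Haines}. In the parahoric statement, the final alcove must also be allowed to be any alcove of $\App$ containing $z\tau$.
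\end{remark}

\end{document}
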